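\documentclass[pra,reprint,twocolumn]{revtex4-1}

\usepackage{amsmath,amssymb}

\newcommand{\Tr}{\mathrm{Tr}\,}

\begin{document}

\title{Quantum Dynamics under a Noisy Force: \\ from loss and gain to a universal long time state}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the long time dynamics of a quantum particle which moves in a non-quadratic potential and is driven by a white noise force of strength $\sigma^2$. Keeping the loss and gain terms to all orders, we prove that the averaged evolution converges in trace norm to that of a noisy free particle, at an algebraic rate and uniformly in the initial state. The result holds in any dimension $d$, for any $\sigma>0$ and any laser field, whenever $|V(x,t)-V(y,t)|\le\kappa|x-y|^\alpha$ with $0<\alpha<2/3$. Both ends of this range are sharp. It also holds for Coulomb potentials in three dimensions. As an illustration we consider a noisy atom. Its averaged amplitude is exponentially damped, but the population of each bound state decays only as $(2\sqrt3/\sigma^2t^2)^d$, whatever the initial state and the binding energy.
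\end{abstract}

\maketitle

%=====================================================================
\section{Introduction and Motivation}

A fluctuating force is one of the simplest ways in which an environment can act on a quantum particle. It describes the noisy component of a laser beam shining on an atom~\cite{Singh} and, once averaged, the decoherence caused by scattering of light particles~\cite{JZ}. For Gaussian white noise the average leads to a closed equation of motion.

Oliveira, de Paula, Frederico and Hussein~\cite{Oliveira} used functional methods to separate this dynamics into two parts. The averaged amplitude evolves with a non-Hermitian Hamiltonian, which accounts for the losses, while the density matrix also receives a gain contribution. These authors solved the loss part for the harmonic oscillator and found an amplitude localised in space and time. They wrote the gain as a formal series in the variance of the noise and left its evaluation open.

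For quadratic Hamiltonians the complete problem is exactly solvable~\cite{JZ,FLM,DK}. In particular, the mean square displacement of a free particle grows like $t^3$, as it does in white noise potentials~\cite{JK,FLM,Hislop}.

Less is known beyond the quadratic case. For smooth potentials and small $\hbar$, the density matrix follows a classical Fokker--Planck equation, with error bounds which grow with time~\cite{HRR,GZ,Li,Smith}. On a disordered lattice, noise produces diffusion~\cite{Schenker}. Power laws for Rydberg electrons in fluctuating laser fields have been obtained from rate equations~\cite{Eggers}.

The closest result known to us is due to Clark and Maes~\cite{ClarkMaes}. They considered a randomly kicked classical particle in a one dimensional, periodic and reflection symmetric potential, and proved that the potential disappears from the limit law of the rescaled motion. For a quantum particle this cannot be taken for granted. Clark~\cite{Clark} found, in an adiabatic limit, that Bragg reflections in a Dirac comb change the spreading exponent.

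Herein, we determine the long time limit of the full density matrix, including the gain term. We do not assume weak noise, a weak potential, a semiclassical limit or any spatial symmetry. The potential may depend on time and may be confining. We also locate the thresholds in growth and regularity at which the result fails. The estimates are strong enough to give the exact asymptotics of individual transition probabilities. They apply to the laser driven model atom which is the starting point of~\cite{Oliveira} and to the hydrogen atom.

%=====================================================================
\section{Linear Coupling}

Let us consider, for $x\in\mathbb R^d$ and $\hbar=m=1$, the Hamiltonian
\begin{equation}
H_\xi=\frac{p^2}{2}+V(x,t)+x\cdot\{F(t)+\xi(t)\}\ ,
\label{H}
\end{equation}
where $F$ is locally integrable and $\xi$ is Gaussian, with zero mean and $\langle\xi_i(t)\xi_j(t')\rangle=\sigma^2\delta_{ij}\delta(t-t')$, $\sigma>0$. The potential is real and measurable and belongs to one of two families. Family (A) is defined by
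\begin{equation}
|V(x,t)-V(y,t)|\le\kappa|x-y|^\alpha\ ,\qquad 0<\alpha<\tfrac23\ ,
\label{A}
\end{equation}
for all $x,y,t$. An additive function of $t$ only changes a phase and will be ignored. Family (B) consists, for $d=3$, of the finite sums
\begin{equation}
V(x,t)=\sum_j\frac{Z_j}{|x-y_j(t)|}\ ,\qquad\sum_j|Z_j|\le\kappa\ .
\label{B}
\end{equation}
The constant $\kappa$ is arbitrary. Any bounded potential with a bounded gradient satisfies (\ref{A}), be it atomic, periodic or disordered. So does the confining potential $\kappa|x|^\alpha$.

The evolution for a given realisation is defined in the accelerated frame~\cite{Henneberger}. For $z=(a,b)$, let $D_z=\exp\{i(b\cdot x-a\cdot p)\}$ be the phase space displacement. Let $z(t)$ solve $\dot a=b$, $\dot b=-F-\xi$ with $z(s)=0$. Then
\begin{equation}
U_\xi(t,s)=e^{i\vartheta}\,D_{z(t)}\,\widetilde U_\xi(t,s)\ ,
\label{KH}
\end{equation}
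where $2\vartheta=a\cdot b-\int_s^t|b|^2dt'$ and $\widetilde U_\xi$ is generated by $p^2/2+V(x+a(t),t)$. We write $z_F(t)$ for the trajectory with $\xi=0$.

Two averages can be formed,
\begin{equation}
\overline U(t,s)=\langle U_\xi\rangle\ ,\qquad
\Phi_{t,s}\,\rho=\langle U_\xi\,\rho\,U_\xi^\dagger\rangle\ .
\end{equation}
Both obey the composition law, because the noise in disjoint intervals is independent. The first is generated by the non-Hermitian Hamiltonian of~\cite{Oliveira}, $H'=H_{\xi=0}-i\sigma^2x^2/2$. The second gives $\overline\rho(t)=\Phi_{t,0}\rho$, which solves
\begin{equation}
\dot{\overline\rho}=-i\big(H'\overline\rho-\overline\rho H'^\dagger\big)+\sigma^2\sum_jx_j\,\overline\rho\,x_j\ .
\label{master}
\end{equation}
The last term is the gain.

We denote by $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|_\infty$ the trace, Hilbert--Schmidt and operator norms. Being an average of unitary conjugations, $\Phi_{t,s}$ does not increase any of them. Let $\Phi^0_{t,s}$ be the evolution with $V=0$ and the same $F$. Our main result is that, for every trace class $\rho$ and all $t>s$,
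\begin{align}
\|\Phi_{t,s}\rho-\Phi^0_{t,s}\rho\|_1&\le C\,(t-s)^{-\gamma}\,\|\rho\|_1\ ,\label{main1}\\
\|\Phi_{t,s}\rho-\Phi^0_{t,s}\rho\|_\infty&\le C\,(t-s)^{-2d-\gamma}\,\|\rho\|_1\ .\label{main2}
\end{align}
For family (A) one can take any
\begin{equation}
0<\gamma<\frac{\alpha\mu}{4+2\mu}\ ,\qquad\mu=\min(\alpha,\,2-3\alpha)\ ,
\label{gamma}
\end{equation}
and for family (B) one can take $\gamma=1/30$. Here and below, $C$ and $c$ are positive constants which depend only on $d$, $\kappa$, $\sigma$ and the exponents. The remainder of this section prepares the proof, which is given in Sec.~\ref{Sec:proof}.

\subsection{Propagators and Symmetries}

For bounded $V$, the operator $\widetilde U_\xi$ is given by the Dyson series. Averaging Duhamel's formula, one gets
\begin{align}
\Phi_{t,s}-\Phi^0_{t,s}&=\int_s^tdt'\,\Phi_{t,t'}\,\mathcal W_{t'}\,\Phi^0_{t',s}\nonumber\\
&=\int_s^tdt'\,\Phi^0_{t,t'}\,\mathcal W_{t'}\,\Phi_{t',s}\ ,
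\label{Duhamel}
\end{align}
where $\mathcal W_t\rho=-i[V(x,t),\rho]$.

An unbounded potential of family (A) can be split, by mollification, into a bounded part and a Lipschitz part of sublinear growth. Cutting the latter at heights $\pm n$ gives bounded potentials which satisfy (\ref{A}) with $3\kappa$. Their propagators converge strongly as $n\to\infty$. Indeed, for the Lipschitz part and Schwartz initial data, Heisenberg's equations bound $\|x\psi(t)\|$ uniformly in $n$, so Duhamel's formula gives a Cauchy sequence. The bounded part is then added by the Dyson series. Since (\ref{main1}) and (\ref{main2}) pass to the limit, we may assume that potentials of family (A) are bounded, as long as the constants do not involve $\sup|V|$.

For family (B) we use a theorem of Yajima~\cite{Yajima}. In $d=3$, a potential which is bounded in $L^2+L^\infty$, uniformly in time, generates a unitary propagator. On intervals of length at most one, the solutions obey $\|\psi\|_{L^{8/3}_tL^4_x}\le C\|\psi(s)\|$, where $C$ depends only on that bound. For two such potentials and $0\le t-s\le1$, Duhamel's formula and H\"older's inequality then give
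\begin{equation}
\|\widetilde U^{V}_\xi-\widetilde U^{V'}_\xi\|_\infty\le C(t-s)^{1/4}\sup_{t'}\|V-V'\|_{L^2+L^\infty}
\label{Str}
\end{equation}
for every realisation.

Both families are invariant under $V(x,t)\to V(x+y(t),t_0\pm t)$, and this has three consequences. First, $F$ can be removed by the displacement $D_{z_F(t)}$. Second, a displacement of the initial state can be moved into the potential by a Galilean transformation. Third, the adjoint $\Phi^\dagger_{t,s}$ is, up to complex conjugation of the kernels, the evolution for the time reversed potential. Hence any bound valid for a whole family also holds for the adjoints.

Measuring time in units of $1/\sigma$ and length in units of $1/\sqrt\sigma$ only changes $\kappa$. In the derivations we therefore set $\sigma=1$ and $F=0$, and write $\Phi^0_{t,s}=\Phi^0_{t-s}$.

\subsection{The Free Particle}

For $V=0$, Eq.~(\ref{KH}) gives the known solution~\cite{JZ,DK}
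\begin{equation}
\Phi^0_t\rho=\int dz\,g_t(z)\,D_z\,e^{-itp^2/2}\rho\,e^{itp^2/2}D_z^\dagger\ .
\label{free}
\end{equation}
Here $g_t$ is Kolmogorov's distribution~\cite{Kolmogorov} of $z(t)$ which, with $\sigma$ restored, reads
\begin{equation}
g_t(z)=\Big(\frac{\sqrt3}{\pi\sigma^2t^2}\Big)^{d}\exp\Big\{-\frac{|b|^2}{2\sigma^2t}-\frac{6|a-bt/2|^2}{\sigma^2t^3}\Big\}\,.
\end{equation}
The identity $\int dz\,D_z\rho D_z^\dagger=(2\pi)^d\,\Tr\rho$ implies
\begin{equation}
\|\Phi^0_t\rho\|_\infty\le C\,t^{-2d}\|\rho\|_1\ .
\label{freeinf}
\end{equation}

For an operator $u$, write its kernel as $u(X,\eta)=\langle X+\eta/2|u|X-\eta/2\rangle$ and let $\hat u(k,\eta)$ be the unitary Fourier transform in $X$. Then $\|u\|_2$ is the $L^2$ norm of $\hat u$, and (\ref{free}) becomes
\begin{equation}
\widehat{\Phi^0_tu}(k,\eta)=e^{-\frac12\int_0^t|\eta-kt'|^2dt'}\,\hat u(k,\eta-kt)\ .
\label{freeF}
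\end{equation}

Let $G_t$ be the operator whose Wigner function is $g_t$, so that $\hat G_t$ is $(2\pi)^{-d/2}$ times the exponential in (\ref{freeF}) and $\Phi^0_{t'}G_t=G_{t+t'}$. For $t\ge2$ it is a Gaussian state. Its eigenvalues are those of $d$ thermal oscillators with occupation $\bar n=t^2/\sqrt{12}-1/2$, and summing the geometric series gives
\begin{equation}
\Tr G_t^q\le C\,t^{2d(1-q)}\ ,\qquad0<q<1\ .
\label{trq}
\end{equation}

Following Di\'osi and Kiefer~\cite{DK}, note that for a state $\rho$ and $T\ge2$ the Wigner function of $\Phi^0_T\rho$ is non-negative. Indeed, it is proportional to the overlap of a state with $D_zG_TD_z^\dagger$. Applying $\Phi^0_T$ once more, one finds
\begin{equation}
\Phi^0_{2T}\rho=\int dz\,Q(z)\,D_zG_TD_z^\dagger\ ,
\label{mixture}
\end{equation}
where $Q$ is a probability density.

%=====================================================================
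\section{Density Matrix: decoherence and loss of memory}
\label{Sec:proof}

We first show that a broad Gaussian state is almost unaffected by the potential at all later times. We then show that the noise turns any state into a mixture of broad ones and erases what happened in the meantime.

In this section $\Phi_T$ stands for the evolution over any interval of length $T$, and $\Delta_T=\Phi_T-\Phi^0_T$. Products refer to consecutive intervals, with later times on the left. For a map, $\|\cdot\|$ is the norm induced by the trace norm.

\subsection{Decay of the Coherences}

Let $V$ be a bounded potential of family (A) and let $u(t')=\Phi_{t',s}u(s)$ for $s\le t'\le t$, with $\|u(s)\|_2=1$. By (\ref{Duhamel}) and (\ref{freeF}),
\begin{equation}
\big(\partial_t+k\cdot\nabla_\eta+\tfrac12|\eta|^2\big)\hat u=-i\,\widehat{Wu}\ ,
\label{kinetic}
\end{equation}
where $W=V(X+\eta/2,t)-V(X-\eta/2,t)$. This holds as an ordinary differential equation along almost every line $\eta+kt$.

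Take a real $m(k,\eta)$, Lipschitz in $\eta$, with $|m|\le1$ and $k\cdot\nabla_\eta m\ge0$. Integrating the derivative of $m|\hat u|^2$ along the lines gives
\begin{multline}
\iint(k\cdot\nabla_\eta m)|\hat u|^2=\Big[\int m|\hat u|^2\Big]_s^t+\iint m|\eta|^2|\hat u|^2\\
-2\,\mathrm{Im}\iint m\,\hat u^*\,\widehat{Wu}\ ,
\label{balance}
\end{multline}
where $\int$ runs over $k,\eta$ and $\iint$ also over time. For $m=1$ the last term vanishes, since $W$ is real, and therefore
\begin{equation}
\iint|\eta|^2|\hat u|^2\le1\ .
\label{diss}
\end{equation}

We shall prove that also
\begin{equation}
N^2\equiv\sup_{\ell>0}\ \frac1\ell\iint_{|\eta|<\ell}|k|\,|\hat u|^2\le C\ ,
\label{flux}
\end{equation}
uniformly in $t-s$. In words, a component with wave vector $k$ spends a time of order $\ell/|k|$ at most within a distance $\ell$ of the diagonal, as it would for $V=0$.

Choose $m=k\cdot\eta/(|k|\ell)$, cut off at $\pm1$. Multipliers and norms of this kind are known from kinetic theory and from the Helmholtz equation~\cite{LP,PV}. Since $k\cdot\nabla_\eta m=|k|/\ell$ for $|\eta|<\ell$, Eqs.~(\ref{balance}) and (\ref{diss}) give
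\begin{equation}
N^2\le3+2\sup_m\Big|\iint m\,\hat u^*\,\widehat{Wu}\Big|\ .
\label{N1}
\end{equation}
In particular $N$ is finite, because $W$ is bounded.

To estimate the last term, let $K$ and $\ell$ run over all integer powers of two. A smooth partition of unity in Fourier space defines pieces $V^K$ of the potential with wave numbers strictly between $K/2$ and $2K$. Each is the convolution of $V$ with a rapidly decreasing function of zero integral and width $1/K$. By (\ref{A}), $|V^K|\le CK^{-\alpha}$ and $|\nabla V^K|\le CK^{1-\alpha}$. Thus $W=\sum_KW^K$ with
\begin{equation}
|W^K|\le CK^{-\alpha}\min(1,K|\eta|)\ .
\end{equation}

For a time dependent kernel $f$, let $f_K$ be its part with $|k|\ge K/4$. Let $\|f\|_{(\ell)}$ be its $L^2$ norm over the time interval, all $X$ and the shell $\ell/2\le|\eta|<\ell$. The function $W^K$ has no matrix elements between $f-f_K$ and $u-u_K$, since their wave vectors differ by less than $K/2$. The Cauchy--Schwarz inequality then yields
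\begin{multline}
\Big|\iint\hat f^*\,\widehat{Wu}\Big|\le C\sum_{K,\ell}K^{-\alpha}\min(1,K\ell)\\
\times\Big(\|f_K\|_{(\ell)}\|u\|_{(\ell)}+\|f\|_{(\ell)}\|u_K\|_{(\ell)}\Big)\ ,
\label{form}
\end{multline}
for any two square integrable kernels $f$ and $u$.

For our solution, (\ref{diss}) and the definition of $N$ give
\begin{equation}
\|u_K\|_{(\ell)}\le\|u\|_{(\ell)}\le\frac2\ell\ ,\qquad\|u_K\|_{(\ell)}\le2N\sqrt{\frac\ell K}\ .
\label{shell}
\end{equation}
The same bounds hold for $\hat f=m\hat u$. Inserting them in (\ref{form}), one meets the sum
\begin{equation}
\sum_\ell\min\Big(\frac1\ell,K\Big)\min\Big(\frac1\ell,\sqrt{\frac\ell K}\Big)\le C\min(K^{2/3},1)\ .
\end{equation}
The bound $CK^{2/3}$ follows on replacing the first minimum by $K$, and the bound $C$ on replacing the second by $\sqrt{\ell/K}$. In each case two geometric series remain. Equation (\ref{N1}) now reads
\begin{equation}
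N^2\le3+C(1+N)\sum_KK^{-\alpha}\min(K^{2/3},1)\ .
\label{N2}
\end{equation}
The series converges precisely for $0<\alpha<2/3$. As the right hand side is linear in $N$, this proves (\ref{flux}), however large $\kappa$ may be.

\subsection{Broad States}

Let us show that, for some $\nu>0$,
\begin{equation}
\|\Phi_{t,T}G_T-G_t\|_1\le C\,T^{-\nu}\ ,\qquad t\ge T\ge2\ .
\label{broad}
\end{equation}
We start with family (A) and $t\le2T$. For $\|A\|_2=1$, put $f(t')=\Phi^\dagger_{t,t'}A$ on $[T,t]$. By (\ref{Duhamel}),
\begin{equation}
\Tr A^\dagger(\Phi_{t,T}G_T-G_t)=-i\iint\hat f^*\,\widehat{WG}\ .
\label{dual}
\end{equation}
Set $r=T^{-1/2}$. Contractivity and (\ref{flux}), applied to the time reversed evolution, give
\begin{equation}
\|f_K\|_{(\ell)}\le\|f\|_{(\ell)}\le\frac1r\ ,\qquad\|f_K\|_{(\ell)}\le C\sqrt{\frac\ell K}\ .
\label{fb}
\end{equation}
On this interval $|\hat G|\le C\exp\{-c|\eta|^2/r^2-c|k|^2/r^6\}$, so that
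\begin{align}
\|G\|_{(\ell)}&\le Cr^{2d-1}e^{-c\ell^2/r^2}\ ,\nonumber\\
\|G_K\|_{(\ell)}&\le Cr^{2d-1}e^{-c\ell^2/r^2-cK^2/r^6}\ .
\end{align}
We insert these bounds in (\ref{form}), using for $f_K$ the first estimate in (\ref{fb}) if $K\le r^3$ and the second otherwise. After the sum over $\ell$, the modulus of (\ref{dual}) is at most $Cr^{2d}$ times
\begin{equation}
\frac1r\sum_KK^{1-\alpha}e^{-cK^2/r^6}+\sum_{K>r^3}K^{-\alpha}\,\frac{\min(1,Kr)}{\sqrt{Kr}}\ .
\end{equation}

The first term is $O(r^{2-3\alpha})$. In the second, the range $K\ge1/r$ contributes $O(r^\alpha)$. There remain $O(\ln T)$ terms $r^{1/2}K^{1/2-\alpha}$, each bounded by the larger of the end point values $r^{2-3\alpha}$ and $r^\alpha$. Since $A$ is arbitrary,
\begin{equation}
\|\Phi_{t,T}G_T-G_t\|_2\le C\,T^{-d-\mu/2}\ln T\ .
\label{HS}
\end{equation}

To pass to the trace norm, let $e_j$ be the positive eigenvalues of $G_t-\Phi_{t,T}G_T$. This operator is traceless, so its trace norm is $2\sum e_j$. It is also bounded above by $G_t$, so the min--max principle gives $\sum e_j^q\le\Tr G_t^q$. From H\"older's inequality, (\ref{trq}) and (\ref{HS}),
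\begin{align}
\sum_je_j&\le\Big(\sum_je_j^2\Big)^{\frac{1-q}{2-q}}\big(\Tr G_t^q\big)^{\frac1{2-q}}\nonumber\\
&\le C\big(T^{-\mu}\ln^2T\big)^{\frac{1-q}{2-q}}\ .
\end{align}
Taking $q$ small, we obtain (\ref{broad}) for $t\le2T$ and any $\nu<\mu/2$. For larger $t$ we apply this on the successive intervals $[2^jT,2^{j+1}T]$. The later evolution does not amplify the errors, and their sum is a convergent geometric series.

For family (B) a direct estimate is enough. Let $U^0_\xi$ be the propagator for $V=0$. For each realisation, the two evolved states differ in trace norm by at most
\begin{equation}
2\|(U_\xi-U^0_\xi)G_T^{1/2}\|_2\le2\int_T^tdt'\,\|VU^0_\xi(t',T)G_T^{1/2}\|_2\,.
\end{equation}
The average of the integrand is at most $(\Tr V^2G_{t'})^{1/2}$. This is bounded by $Ct'^{-3/2}$, because $|x|^{-2}$ is locally integrable in three dimensions and the position density of $G_{t'}$ is a Gaussian of width $t'^{3/2}/\sqrt3$. Hence (\ref{broad}) holds with $\nu=1/2$.

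By Galilean covariance, (\ref{broad}) extends to all displaced Gaussians and, by (\ref{mixture}), to their mixtures. Writing a trace class operator as a combination of four states, we conclude that for both families
\begin{equation}
\|\Delta_T\,\Phi^0_R\|\le C\,R^{-\nu}\ ,\qquad T\ge0\ ,\ R\ge4\ .
\label{I}
\end{equation}

\subsection{Early Times}

Next we show that a long free evolution erases the previous action of the potential,
\begin{equation}
\|\Phi^0_T\,\Delta_S\|\le C\,S\,T^{-\theta}\ ,\qquad S,T\ge1\ ,
\label{II}
\end{equation}
with $\theta=\alpha/2$ for (A) and $\theta=1/10$ for (B).

In terms of the initial value of $\eta$, the integral in (\ref{freeF}) is
\begin{equation}
\int_0^T|\eta+kt'|^2dt'=\frac T4|\eta|^2+\frac T3\Big|kT+\frac32\eta\Big|^2\ .
\end{equation}
Thus $\Phi^0_T$ first multiplies the kernel by $e^{-T|x-y|^2/8}$ and then applies an average of unitary conjugations. With $\phi(x)=(T/2\pi)^{d/4}e^{-T|x|^2/4}$, this factor equals $\int dw\,\phi(x-w)\phi(y-w)$. It therefore turns $[V,\rho]$ into
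\begin{equation}
\int dw\,\big(\chi_w\,\rho\,\phi_w-\phi_w\,\rho\,\chi_w\big)\ ,
\label{Schur}
\end{equation}
where $\phi_w=\phi(x-w)$ and $\chi_w=[V(x,t)-V(w,t)]\phi_w$ are multiplication operators. Factorisations of this type are standard in commutator estimates (see e.g.~\cite{AP}).

One has $\int dw\,\phi_w^2=1$ and $\int dw\,\chi_w^2\le\kappa^2(d/T)^\alpha$. By the Cauchy--Schwarz inequality, applied to rank one operators, the trace norm of (\ref{Schur}) is at most $2\kappa(d/T)^{\alpha/2}\|\rho\|_1$. The second line of (\ref{Duhamel}) then gives (\ref{II}) for family (A).

This argument is also valid for $\alpha=1$. For family (B), replace $|x-y_j|$ by $\max(|x-y_j|,\delta)$. The new potential has Lipschitz constant $C\delta^{-2}$ and differs from $V$ by at most $C\delta^{1/2}$ in $L^2$. Using (\ref{Str}) on unit intervals, the left hand side of (\ref{II}) is at most $CS(\delta^{1/2}+\delta^{-2}T^{-1/2})$. The choice $\delta=T^{-1/5}$ gives the claim.

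\subsection{Large Fluctuations}

It remains to produce broad states. We adapt Doeblin's splitting of a Markov kernel (see e.g.~\cite{MT}). We claim that for any $R\ge4$ and $\delta>0$ there are $\tau>0$ and $0<\lambda<1$, common to the whole family, such that
\begin{equation}
\Phi_\tau=\lambda\Psi+(1-\lambda)\Psi'\ ,\qquad\|\Psi-\Phi^0_R\,\mathcal U\|\le\delta\ .
\label{III}
\end{equation}
Here $\mathcal U$ is a unitary conjugation, while $\Psi$ and $\Psi'$ are averages of such conjugations.

Let $h$ be the normalised restriction of $g_R$ to a ball $|z|\le L$, with $L$ so large that $\int|h-g_R|\le\delta/2$. For any $0<\tau\le1$, the function $g_\tau$ has a positive minimum on this ball, so $g_\tau\ge\lambda h$ for some $0<\lambda<1$. Define
\begin{equation}
\Psi\rho=\Big\langle\frac{h(z(\tau))}{g_\tau(z(\tau))}\,U_\xi\,\rho\,U_\xi^\dagger\Big\rangle\ .
\end{equation}
The map $\Psi'$ determined by (\ref{III}) is an average of the same kind, with a non-negative weight of mean one.

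The new weight does not change the law of $a(t)$ conditioned on $z(\tau)$. This law is Gaussian with total variance at most $d/3$, and its mean at $t=y\tau$ is
\begin{equation}
(3y^2-2y^3)\,a(\tau)+(y^3-y^2)\,\tau\,b(\tau)\ .
\end{equation}
For family (A) one has $\|\widetilde U_\xi-\widetilde U_{\xi=0}\|_\infty\le\kappa\int_0^\tau|a|^\alpha dt$, whose weighted average is therefore at most $\kappa\tau(2L+\sqrt d)^\alpha$. For family (B), comparing both operators with the free one through (\ref{Str}) gives the bound $C\tau^{1/4}$.

For small enough $\tau$ we may thus replace $\widetilde U_\xi$ by $\widetilde U_{\xi=0}$ in $\Psi$, at a cost $\delta/2$. What is left is a fixed unitary followed by a random displacement with density $h$. Replacing $h$ by $g_R$ and comparing with (\ref{free}) proves (\ref{III}), where $\mathcal U$ is the conjugation by $e^{iRp^2/2}\widetilde U_{\xi=0}$.

\subsection{The Long Time Limit}

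We now combine (\ref{I}), (\ref{II}) and (\ref{III}). Define
\begin{equation}
\epsilon(T)=\sup_{T'\ge T}\|\Delta_{T'}\|\ ,\qquad\beta(S)=\sup_{T\ge S}\|\Delta_T\Phi_S\|\ ,
\end{equation}
where the suprema also run over the family of potentials. Both quantities are at most 2. We shall use the identity
\begin{equation}
\Delta_{T+S}=\Delta_T\Phi_S+\Phi^0_T\Delta_S\ .
\label{split}
\end{equation}

Together with (\ref{I}), it gives $\|\Delta_T\Phi_{S'}\Phi^0_R\|\le CR^{-\nu}$ for all $T,S'\ge0$. Divide an interval of length $S$ into $n=\lfloor S/\tau\rfloor$ steps and a remainder. Insert (\ref{III}) in each step and collect the terms according to the first occurrence of $\Psi$. This gives
\begin{equation}
\Phi_S=(1-\lambda)^n\Lambda_n+\sum_{j=0}^{n-1}\lambda(1-\lambda)^j\,\Phi_{S-(j+1)\tau}\Psi\Lambda_j
\end{equation}
with $\|\Lambda_j\|\le1$, and hence
\begin{equation}
\beta(S)\le2(1-\lambda)^n+CR^{-\nu}+2\delta\ .
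\end{equation}
As $R$ and $\delta$ are arbitrary, $\beta(S)\to0$ for $S\to\infty$. Moreover, (\ref{split}) and (\ref{II}) give
\begin{equation}
\epsilon(T)\le\beta(S)+C\,S\,T^{-\theta}\ ,\qquad T\ge2S\ge2\ ,
\label{eps}
\end{equation}
so that $\epsilon(T)\to0$ as well.

The rates follow from an iteration over scales, a device familiar from homogenisation theory~\cite{AL}. From $\Phi_{2S}=\Phi^0_S\Phi_S+\Delta_S\Phi_S$ and (\ref{I}), one has for $S\ge4$
\begin{equation}
\beta(2S)\le CS^{-\nu}+\epsilon(2S)\,\beta(S)\ .
\end{equation}
Eventually $\epsilon\le2^{-\nu-1}$, so $S^\nu\beta(S)$ is bounded along the powers of two. Choosing in (\ref{eps}) such an $S$, of order $T^{\theta/(1+\nu)}$, we find
\begin{equation}
\epsilon(T)\le CT^{-\gamma}\ ,\qquad\gamma=\frac{\theta\nu}{1+\nu}\ .
\end{equation}
This is (\ref{main1}) with the announced exponents.

Finally, let $M(T)$ be the supremum of $\|\Phi_T\rho\|_\infty/\|\rho\|_1$ over $\rho$ and the family. It is non-increasing and at most one. By duality and time reversal, $\|\Delta_Tu\|_\infty\le\epsilon(T)\|u\|_\infty$. The decomposition $\Phi_{2T}=\Phi^0_T\Phi_T+\Delta_T\Phi_T$ and (\ref{freeinf}) give
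\begin{equation}
M(2T)\le CT^{-2d}+\epsilon(T)M(T)\ ,
\end{equation}
and the same iteration yields
\begin{equation}
M(T)\le CT^{-2d}\ .
\label{M}
\end{equation}
Setting $S=T$ in (\ref{split}), each of the two terms maps $\rho$ to an operator of norm at most $C\epsilon(T)T^{-2d}\|\rho\|_1$. This proves (\ref{main2}).

%=====================================================================
\section{Example: Noisy Atom}

Let us apply these results to an electron in an atom. The one dimensional soft Coulomb potential of~\cite{Singh,Oliveira} belongs to family (A), and the hydrogen atom to family (B). The derivations below are valid for every member of the two families and every initial state $\rho$.

Consider the population of a normalised state $\varphi$, with projector $P$. By (\ref{main2}) it can be computed with $V=0$, up to an error $O(t^{-2d-\gamma})$. For $\sigma=1$ and $z_F(t)=(a_F,b_F)$, Eq.~(\ref{freeF}) gives for the free value
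\begin{multline}
\int dk\,d\eta\ \hat P^*(k,\eta)\,\hat\rho(k,\eta-kt)\\
\times e^{i(\eta\cdot b_F-k\cdot a_F)}\,e^{-\frac12\int_0^t|\eta-kt'|^2dt'}\ .
\end{multline}
The functions $\hat P$ and $\hat\rho$ are bounded and continuous and equal $(2\pi)^{-d/2}$ at the origin. After rescaling $k$ by $t^{-3/2}$ and $\eta$ by $t^{-1/2}$, dominated convergence allows us to replace them by this value. Therefore
\begin{equation}
\langle\varphi|\overline\rho(t)|\varphi\rangle=(2\pi)^dg_t\big(z_F(t)\big)+o(t^{-2d})\ .
\end{equation}

Suppose that $\int_0^tF\,dt'$ is bounded, as it is for a pulse or for a periodic field of zero mean. Then $g_t(z_F)/g_t(0)\to1$ and
\begin{equation}
\lim_{t\to\infty}(\sigma t)^{2d}\,\langle\varphi|\overline\rho(t)|\varphi\rangle=\big(2\sqrt3\big)^d\ .
\label{law}
\end{equation}
The survival probability of the ground state is thus asymptotic to $2\sqrt3/(\sigma t)^2$ for the model atom and to $24\sqrt3/(\sigma t)^6$ for hydrogen in isotropic noise. Every other bound state has the same asymptotic population.

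By (\ref{main2}), the purity can also be computed with $V=0$. The same rescaling gives, for any $F$,
\begin{equation}
\lim_{t\to\infty}(\sigma t)^{2d}\,\Tr\overline\rho(t)^2=3^{d/2}\ .
\end{equation}

The state itself becomes Gaussian,
\begin{equation}
\lim_{t\to\infty}\big\|\overline\rho(t)-D_{z_F(t)}G_tD^\dagger_{z_F(t)}\big\|_1=0\ .
\label{Gauss}
\end{equation}
By (\ref{main1}) it is enough to check this for $V=F=0$. According to (\ref{mixture}) with $T=2$, the state $\Phi^0_t\rho$ is a mixture, with fixed weight $Q(a,b)$, of copies of $G_{t-2}$ displaced to $(a+b(t-4),b)$. For large $t$, each copy and $G_t$ are Gaussian mixtures of displaced states $G_2$. In the variables $x/t^{3/2}$ and $p/t^{1/2}$, both weights tend to $g_1$ in $L^1$. Dominated convergence then gives (\ref{Gauss}).

In particular, the position distribution approaches, in total variation, a Gaussian of variance $\sigma^2t^3/3$ in each direction.

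\subsection{Loss and Gain}

The loss part behaves quite differently. For unit vectors $\varphi$ and $\psi$, the Cauchy--Schwarz inequality gives
\begin{equation}
|\langle\varphi|\overline U(t,s)|\psi\rangle|^2\le\langle\varphi|\,\Phi_{t,s}\big(|\psi\rangle\langle\psi|\big)|\varphi\rangle\le M(t-s)\,.
\end{equation}
By (\ref{M}), $\|\overline U\|_\infty\le1/2$ on all intervals of a sufficiently large fixed length. The composition law then implies
\begin{equation}
\|\overline U(t,s)\|_\infty\le Ce^{-c(t-s)}\ .
\end{equation}
This establishes, for both families, the exponential damping in time anticipated in~\cite{Oliveira}. It also shows that the solution $\overline U\rho\,\overline U^\dagger$ of (\ref{master}) without the gain term carries an exponentially small probability. The tail (\ref{law}) and the spreading state (\ref{Gauss}) are due entirely to the gain. For these potentials, localisation of the averaged amplitude in space therefore does not imply localisation of the particle.

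\subsection{Growth and Roughness of the Potential}

Let us show that the range of $\alpha$ cannot be enlarged. We take $\sigma=1$, $F=0$ and any $\kappa>0$.

The potential $V=\kappa(1+|x|^2)^{1/3}$ satisfies the inequality in (\ref{A}) for every $2/3\le\alpha\le1$. Start from a Gaussian wave packet and let $E$ and $\pi_\xi$ be the expectation values of $p^2/2+V$ and $p$ in a given realisation. All derivatives of $V$ are bounded, and Ehrenfest's equations in the frame (\ref{KH}), together with It\^o's formula, give $dE=\pi_\xi\cdot db+(d/2)\,dt$. Since $|\pi_\xi-b|\le C(1+t)$, the first term has zero mean, and $\langle E\rangle/t\to d/2$.

If (\ref{Gauss}) were valid, Fatou's lemma applied to the distributions of $p/t^{1/2}$ and $x/t^{3/2}$ would give instead
\begin{equation}
\liminf_{t\to\infty}\frac{\langle E\rangle}t\ge\frac d2+\kappa\int dz\,g_1(z)\,|a|^{2/3}>\frac d2\ .
\end{equation}
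Hence the evolution does not converge to the free one.

At the other end, consider $V=\kappa\cos Kx$, whose oscillation is $2\kappa$ for all $K$. It suffices to take $d=1$, since any other coordinates decouple. Suppose that $\|\Delta_T\|\to0$ uniformly in $K$, as (\ref{main1}) would require for $\alpha=0$.

Take as initial state $G_{K^2}$ displaced in momentum by $K/2$. For integer $n$, let $v_n(\tau,\zeta)$ be $\sqrt{2\pi}$ times the transformed kernel of $\overline\rho$ at $t=K^2\tau$, $k=nK$ and $\eta=\zeta/K$. Equation (\ref{kinetic}) closes on these functions,
\begin{multline}
\big(\partial_\tau+nK^4\partial_\zeta+\tfrac12\zeta^2\big)v_n\\
=\kappa K^2\sin(\zeta/2)\,(v_{n-1}-v_{n+1})\ ,
\label{chain}
\end{multline}
and its Dyson series converges both uniformly and in $\ell^2(L^2)$. The coupling is anti-Hermitian, so that
\begin{multline}
\sum_n\Big(\|v_n(1)\|_{L^2}^2+\int_0^1d\tau\,\|\zeta v_n\|_{L^2}^2\Big)\\
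=\sum_n\|v_n(0)\|_{L^2}^2=\sqrt\pi\sum_ne^{-n^2K^8/12}\ .
\label{chainE}
\end{multline}

Now $v_0$ is the characteristic function of $p/K$. By our supposition, as $K\to\infty$ it tends pointwise to its free value $v=\exp\{i\zeta/2-(1+\tau)\zeta^2/2\}$. This function alone contributes $\sqrt\pi$ to the left hand side of (\ref{chainE}), which is the limit of the right hand side. By Fatou's lemma, $\zeta(v_0-v)$, $\zeta v_1$ and $\zeta v_2$ must then tend to zero in $L^2(d\tau\,d\zeta)$.

Let $\chi$ be smooth, compactly supported and equal to one near the origin. Multiply (\ref{chain}) for $n=1$ by $K^{-2}\chi(\zeta/K^{4/3})$ and integrate over $\zeta$ and $0\le\tau\le1$. The time derivative contributes $O(K^{-4/3})$. After an integration by parts, the other two terms on the left are bounded by $C\|\zeta v_1\|_{L^2(d\tau d\zeta)}$. Thus the left hand side tends to zero.

Since $\sin(\zeta/2)/\zeta$ is square integrable, the right hand side tends to $\kappa\int d\tau\,d\zeta\,\sin(\zeta/2)\,v$, whose imaginary part is strictly positive. This contradiction shows that (\ref{main1}) fails for $\alpha=0$. Physically, a lattice of short period still produces Bragg reflections at the late time $K^2$ when the particle reaches the Bragg momentum.

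%=====================================================================
\section{Discussion and Summary}

We have followed the averaged density matrix of a particle driven by a white noise force to arbitrarily large times. For the potentials (\ref{A}) and (\ref{B}), the evolution forgets both the initial state and the potential. The limit is a spreading Gaussian fixed by the noise strength and the laser field.

The main ingredient is the estimate (\ref{flux}), which shows that the potential cannot hold spatial modulations near the diagonal of the density matrix, where they would escape decoherence. The series (\ref{N2}) which controls this effect diverges at long wavelengths for $\alpha=2/3$ and at short wavelengths for $\alpha=0$. The two counterexamples show that each divergence corresponds to a real breakdown of the result.

Some limitations should be noted. We do not expect the exponent $\gamma$ to be optimal, and the proof gives no useful value for the time at which the asymptotic regime sets in. The noise must act on all coordinates. This leaves out linearly polarised noise in three dimensions, as well as several particles coupled only through their centre of mass.

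In summary, the non-Hermitian Hamiltonian describes an exponentially short transient, after which the gain term governs the dynamics. For a noisy atom it leaves in each bound state a population $(2\sqrt3/\sigma^2t^2)^d$, which contains no atomic parameter.

%=====================================================================
\end{document}
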